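\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\Lang}{\mathcal{L}}

\title{Computing All Shortest-Path Edge Sequences\\
on a Convex Polytope in Near-Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shortest paths on the surface of a convex polytope with $n$ edges
traverse $\Theta(n^4)$ different sequences of edges in the worst case.
We show that the exact set of these sequences, stored in trees with one node
per sequence, can be computed in $O(n^4\,2^{\alpha(n)}\log^2 n)$ expected time,
where $\alpha$ is the inverse Ackermann function.
This is worst-case optimal up to a polylogarithmic factor.
The best previous bound was $O(n^{5+\epsilon})$.
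Within the same time we can write out all maximal sequences, and writing out
every sequence takes optimal $O(n^5)$ expected time.
The algorithm examines only $O(n^3\log n)$ sequences geometrically, in
expectation, and decides each of them in near-linear amortized time using
envelopes of univariate functions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Poly$ be the surface of a convex polytope in $\mathbb{R}^3$ with $n$ edges.
The \emph{edge sequence} of a shortest path on $\Poly$ lists the edges it
meets, in order. Given this sequence and the two endpoints, one recovers the
path by unfolding the faces and drawing a segment. The set of all
shortest-path edge sequences is thus the combinatorial description of the
all-pairs shortest paths on $\Poly$.

The problem of computing this set goes back to Sharir~\cite{Sh87}, who needed
it for shortest paths amid convex obstacles in space. Mount~\cite{Mo90} proved
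that its worst-case size is $\Theta(n^4)$. Schevon and O'Rourke~\cite{SO89}
computed it in $O(n^9\log n)$ time, and Agarwal, Aronov, O'Rourke and
Schevon~\cite{AAOS97} in $\tilde O(n^6)$ time, where $\tilde O$ hides
polylogarithmic factors. Recently, Wang~\cite{Wa25} reduced the time to
$O(n^{5+\epsilon})$ for any fixed $\epsilon>0$.

As Wang points out, his bound is nearly optimal if every sequence must be
spelled out separately, since their total length can be $\Omega(n^5)$.
However, a prefix of an edge sequence is again an edge sequence, so the set is
naturally stored in \emph{sequence trees} of total size $O(n^4)$. It is also
determined by its $O(n^3)$ maximal members~\cite{SO88}, whose total length is
$O(n^4)$. For these outputs, a factor of $n^{1+\epsilon}$ has remained between
the output size and the best running time.

We close this gap up to a polylogarithmic factor. Our main result, in
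Section~\ref{sec:alg}, is a Las Vegas algorithm that builds all sequence trees
in $O(n^3\lambda_4(n)\log^2 n)$ expected time. The function
$\lambda_4(n)=\Theta(n2^{\alpha(n)})$ is the Davenport--Schinzel bound of order
four~\cite{SA95}. Table~\ref{tab:summary} compares the bounds.

\begin{table}[t]
\centering
\caption{Running times for computing the exact set of shortest-path edge
sequences. The set has $\Theta(n^4)$ members in the worst case.}
\label{tab:summary}
\medskip
\begin{tabular}{|l|c|c|}
\hline
Time & Kind & Ref.\\
\hline
$O(n^9\log n)$ & deterministic & \cite{SO89}\\
$\tilde O(n^6)$ & deterministic & \cite{AAOS97,CW14}\\
$O(n^{5+\epsilon})$ & deterministic & \cite{Wa25}\\
$O(n^5\,2^{\alpha(n)}\log n)$ & deterministic & Theorem~\ref{thm:det}\\
$O(n^4\,2^{\alpha(n)}\log^2 n)$ & Las Vegas & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{table}

Wang's algorithm moves a source along each edge and handles every
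combinatorial change of its shortest paths, whether or not a new sequence
appears. We instead decide whether individual sequences occur at all, and
combine two savings. First, we cut an edge into intervals in which every
candidate has only $O(n)$ competitors and only $O(n)$ candidates are tested in
vain. This rests on a restriction on the possible sources of a sequence, proved
in Section~\ref{sec:split}. Second, we handle the starting edges in random
order. The status of almost every sequence then follows from that of a longer
or a shorter one decided earlier. Section~\ref{sec:ext} treats non-triangular
faces and other forms of the output.

\subsection{Related Work}

Shortest paths from a single source on a convex polytope were first computed by
Sharir and Schorr~\cite{SS86}. After the algorithms of Mitchell, Mount and
Papadimitriou~\cite{MMP87} and Chen and Han~\cite{CH96}, Schreiber and
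Sharir~\cite{SS08} reached $O(n\log n)$ time. L\"offler et al.~\cite{LOSS23}
treat surfaces glued abstractly from triangles. On such surfaces Gao,
Kisfaludi-Bak and Lid\'on~\cite{GKL26} enumerate edge sequences, with a much
larger polynomial bound, in order to compute the geodesic diameter.

Several of our tools have precedents. Lemma~\ref{lem:hinge} is a form of
Toponogov's hinge comparison; related ``no shortcut'' properties were proved by
Aronov and O'Rourke~\cite{AO92} and Wang~\cite{Wa25}.
Lemma~\ref{lem:split} is a version, for a source moving on an edge, of the
``one angle, one split'' rule of Chen and Han~\cite{CH96}. For shortest paths
between two edges of a polygonal domain, Bae and Okamoto~\cite{BO09} group the
parameter space into blocks with $O(n)$ distance functions, and obtain the
region of one function as the area between two envelopes of bisectors.
Section~\ref{sec:alg} uses both devices, with a different grouping.

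\section{Preliminaries}\label{sec:pre}

Until Section~\ref{sec:ext} we assume that the faces are triangulated by
diagonals, which count as edges. Faces are closed and edges are open, and each
edge is parameterized by arc length. We write $d(s,t)$ for the distance on
$\Poly$. The following facts are standard~\cite{SS86}.
\begin{enumerate}[(F1)]
\item A shortest path has no vertex in its interior, and it is straight when
unfolded.
\item A shortest path meets each face in a connected set, possibly empty.
\item Two shortest paths that cross transversally at a point interior to both
have no other common point.
\end{enumerate}

A \emph{word} is a sequence $w=e_1\cdots e_k$ of edges in which $e_i$ and
$e_{i+1}$ are distinct edges of a face $F_i$, and $F_i\ne F_{i+1}$. Let $k\ge2$.
Gluing copies of $F_1,\dots,F_{k-1}$ along $e_2,\dots,e_{k-1}$ gives a disk, the
\emph{sleeve} of $w$. We unfold it into the plane, possibly with overlap, and
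denote the image of a point $p$ by $\hat p$. Each $e_i$ has a left and a right
endpoint with respect to travel from $e_1$ to $e_k$. For $s\in e_1$ and
$t\in e_k$, put
\[ h_w(s,t):=\|\hat s-\hat t\|. \]
A \emph{$w$-geodesic} from $s$ to $t$ is a path in the sleeve that avoids the
vertices and unfolds to a segment. It exists if and only if the directed line
from $\hat s$ to $\hat t$ satisfies the following condition:
\begin{equation}\label{eq:line}
\text{all left endpoints lie strictly to its left, and all right endpoints
strictly to its right.}
\end{equation}
Place $e_1$ on the $Y$-axis with $F_1$ to its right, and write lines as
$Y=s+mX$. The lines satisfying~\eqref{eq:line} form an open convex polygonal set
$H_w$ in the $(s,m)$-plane. Hence the set $S_w\subseteq e_1$ of sources of
$w$-geodesics, the projection of $H_w$, is an interval.

The word $w$ is \emph{realized from $s$} if some $w$-geodesic from $s$ is a
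shortest path. Let $\Lang$ consist of the single edges and of all words realized
from some point. This is the set we want to compute. It is closed under
reversal and under taking contiguous subwords. By (F2), a word of $\Lang$
repeats no edge and no face. Every word of length two is in $\Lang$. The
\emph{children} of a word are its extensions by one edge at the end. The words
of $\Lang$ that start with $e$ form the \emph{sequence tree} $T_e$, which has
depth less than $n$.

We work in the real RAM with exact roots of constant-degree polynomials, and
use three known algorithms.
\begin{enumerate}[(T1)]
\item A shortest path between two given points of $\Poly$, with its length and
edge sequence, can be found in $O(n\log n)$ time~\cite{SS08}.
\item Consider a surface, possibly with boundary, glued from $O(n)$ Euclidean
triangles so that a shortest path visits each triangle $O(1)$ times. The
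shortest path map of a source has size $O(n^2)$ and can be computed in
$O(\lambda_4(n^2)\log^2n)=O(n\lambda_4(n)\log^2 n)$
time~\cite[Theorem~13]{LOSS23}.
\item Consider $m$ continuous algebraic functions of constant degree, each
defined on an interval, any two of which coincide where both are defined or
meet at most twice. Their lower envelope has size $O(\lambda_4(m))$ and can be
computed in $O(\lambda_4(m)\log m)$ time~\cite{SA95}.
\end{enumerate}

The first lemma shows that $h_w(s,t)$ bounds the distance under a condition on
$s$ alone, even if the segment $\hat s\hat t$ leaves the sleeve.

\begin{lemma}\label{lem:hinge}
Let $w=e_1\cdots e_k$ with $k\ge2$, and let $s\in S_w$. Then
$d(s,t)\le h_w(s,t)$ for every $t\in e_k$. If equality holds, then the
$w$-geodesic from $s$ to $t$ exists.
\end{lemma}
\begin{proof}
Take any $w$-geodesic $\gamma$ from $s$, and parameterize it backwards by arc
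length, so that $\gamma(0)\in e_k$ and $\gamma(\ell)=s$. Let
\[ g(\tau):=d(t,\gamma(\tau))^2-\|\hat t-\hat\gamma(\tau)\|^2 . \]
We have $g=0$ as long as $\gamma(\tau)$ is in the last face of the sleeve.

Fix $\tau_0\in(0,\ell)$. A shortest path from $t$ to $\gamma(\tau_0)$ contains
no vertex, so a thin neighborhood of it unfolds onto a convex set. For $\tau$
near $\tau_0$, the segment from $t$ to $\gamma(\tau)$ in this neighborhood has
squared length $\tau^2$ plus an affine function of $\tau$. The term
$\|\hat t-\hat\gamma(\tau)\|^2$ has the same form. So, near $\tau_0$, the
function $g$ is bounded above by an affine function that equals $g$ at $\tau_0$.
A continuous function with this property at every interior point is concave.
As $g$ vanishes on an initial interval, it is nonincreasing. Thus
$g(\ell)\le0$, which is the inequality.

If $g(\ell)=0$, then $g$ vanishes identically. Follow the segment from $\hat t$
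to $\hat\gamma(\tau)$ as $\tau$ grows. It starts in the last face, and it stays
in the sleeve until it first touches a vertex. At such a moment it would give a
path of length $d(t,\gamma(\tau))$ through a vertex, contrary to (F1). Hence at
$\tau=\ell$ it is a $w$-geodesic, traversed backwards.
\end{proof}

Let $u\in T_e$ have length at least two. Its \emph{type} is the triple
$(F_1,f,F)$ consisting of its first face, its last edge, and the face beyond
that edge. For fixed $e$ there are at most $4n$ types. Given a type, let $x$ be
the vertex of $F$ opposite to $f$, and let $l$ and $r$ be the edges joining $x$
to the left and right endpoints of $f$. The children of $u$ are $ul$ and $ur$.
If $e$ is an edge of $F$, then neither child is in $\Lang$, by (F2). Otherwise
we call the type \emph{proper}.

The next bound is known~\cite{Mo90,SO88,AAOS97}. We include a proof that needs
no general position assumption.

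\begin{lemma}\label{lem:leaves}
The tree $T_e$ has $O(n^2)$ branching nodes. Hence it has $O(n^2)$ leaves and
$O(n^3)$ nodes.
\end{lemma}
\begin{proof}
Fix a proper type, and let $U$ be the set of words of this type with both
children in $\Lang$. It suffices to show $|U|<2n$. For $u\in U$, draw an arc
$c_u$ from a fixed interior point of $F_1$, through the sleeve of $u$, to a
fixed interior point of $F$. Regard $\Poly\setminus\{x\}$ as a plane. Let
$W(u,v)$ be the sum of the winding numbers of the closed curve $c_uc_v^{-1}$
around all vertices other than $x$. Then $W(u,v)+W(v,w)=W(u,w)$. We claim that
$0<|W(u,v)|<n$ for $u\neq v$. For fixed $u$, the map $W(u,\cdot)$ is then
injective, and the bound follows.

Neither of $u,v$ is a suffix of the other, since $e$ occurs only as the first
letter. Going backwards from $F$, they therefore share a strip of faces up to a
face that they enter through different edges $g_u$ and $g_v$. On the boundary
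of this strip, $g_u$ is next to $g_v$ and $l$ is next to $r$. So for one of the
pairs $(ul,vr)$ and $(ur,vl)$, the entry and exit edges alternate around the
strip. Shortest paths realizing this pair cross transversally at a point $z$ of
the strip. By (F3), their parts up to $z$, together with the part of $e$ between
their sources, form a simple closed curve. This curve is homotopic to
$c_uc_v^{-1}$ in the complement of the vertices. Hence the winding numbers all
lie in $\{0,1\}$ or all lie in $\{0,-1\}$.

They are not all zero. Indeed, $c_u$ and $c_v$ follow different simple paths of
the dual graph, so some edge is crossed by exactly one of them. The winding
numbers at its endpoints differ, counting that of $x$ as zero. This proves the
claim.
\end{proof}

\section{Restricting the Sources of a Word}\label{sec:split}

Fix an edge $e$. In this section we assign to each child $w$ of a word of
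$T_e$ a simple set $A(w)\subseteq e$ that contains every source from which $w$
is realized. The set is computed without knowing whether $w\in\Lang$, and each
source belongs to the sets of both children of only $O(n)$ words. For words of
length two we put $A(w):=e$, and for the children of a word of improper type we
put $A(w):=\emptyset$.

Now fix a proper type $(F_1,f,F)$. The edges $e,l,r$ form a forest. Cutting
$\Poly$ along them gives a surface $\Poly'$, a sphere with one or two holes, in
which $F$ is attached to the rest only along $f$. From now on, $x$ denotes its
copy in $F$, and $e$ denotes its copy on the boundary of $F_1$. The map
$\Poly'\to\Poly$ preserves lengths. So a shortest path of $\Poly'$ between two
points of one face projects to the segment between them, and (T2) applies to
$\Poly'$. Shortest paths of $\Poly'$ may bend, but only at vertices.

We compute the shortest path map of $x$ in $\Poly'$. For $s\in e$, let $\pi(s)$
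be the path from $x$ to $s$ that it provides. Ties are broken consistently:
each vertex has one chosen path, and every chosen path through that vertex
begins with it. Identify the closure of $f$ with $[0,1]$, from left to right.
Let $\theta(s)\in[0,1]$ be the point where the first segment of $\pi(s)$
reaches it.

\begin{lemma}\label{lem:theta}
For any real $a$, each of the sets $\{s\in e:\theta(s)>a\}$ and
$\{s\in e:\theta(s)<a\}$ has at most two boundary points in $e$.
\end{lemma}
\begin{proof}
We first show that $\theta(s)=\theta(s')$ whenever $\pi(s)$ and $\pi(s')$ share
a point $z\ne x$. If $z$ is a vertex, this follows from the tie-breaking.
Otherwise, assuming $s\ne s'$, one of the paths, say $\pi(s)$, continues beyond
$z$. Following $\pi(s')$ to $z$ and then $\pi(s)$ gives a shortest path, which
cannot bend at $z$. So the two paths coincide backwards from $z$ to the
preceding vertex, and hence all the way to $x$.

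Suppose that $s_1<s_2<s_3<s_4$ alternate between one of the two sets and its
complement. Then $\pi(s_1)\cup\pi(s_3)$ and $\pi(s_2)\cup\pi(s_4)$ meet only at
$x$, and they leave $x$ within disjoint angular intervals. Replace the part of
each union near $x$ by a short circular arc. We obtain disjoint paths in
$\Poly'$ from $s_1$ to $s_3$ and from $s_2$ to $s_4$. Their endpoints alternate
on one boundary circle, which contradicts the Jordan curve theorem.
\end{proof}

Let $u\in T_e$ have the given type, and unfold $F$ together with its sleeve.
Let $K_u$ be the set of $p\in(0,1)$ for which the directed line from $\hat p$ to
$\hat x$ belongs to $H_u$. Condition~\eqref{eq:line} is linear in $p$, so $K_u$
is an open interval. If $K_u$ is empty, then no line of the convex set $H_u$
passes through $\hat x$, and all these lines leave $F$ through the same edge. We
then assign $e$ to the corresponding child and $\emptyset$ to the other. If
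$K_u=(a,b)$ is nonempty, we define
\[
A(ul):=\{s\in e:\theta(s)>a\},\qquad A(ur):=\{s\in e:\theta(s)<b\}.
\]

\begin{lemma}\label{lem:split}
The sets $A(w)$ have the following properties.
\begin{enumerate}[(i)]
\item If $w$ is realized from $s$, then $s\in A(w)$.
\item Each $s\in e$ lies in $A(ul)\cap A(ur)$ for at most $4n$ words
$u\in T_e$ of length at least two.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The only case that needs an argument is $K_u=(a,b)\ne\emptyset$, and by
symmetry we may take $w=ul$. Let $\gamma$ be a shortest path realizing $w$ from
$s$. The faces of its sleeve $\Sigma$ are distinct, and none of the inner edges
of $\Sigma$ is $e$, $l$ or $r$. So $\gamma$ is also a shortest path of $\Poly'$.
The boundary of $\Sigma$ consists, in order, of $e$, a left chain, $l$, $x$,
$r$, and a right chain. A chain may be a single vertex.

Suppose that $\theta(s)\le a$. Extend the first segment of $\pi(s)$ straight
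through $\Sigma$ until it reaches the boundary at a point $q$. (If
$\theta(s)=0$, let $q$ be the left endpoint of $f$.) Each point of $K_u$ gives a
chord of $\Sigma$ from $x$ to $e$, and the segment $xq$ lies on the side of
this chord that contains $l$. Since $\theta(s)\notin K_u$, we have $q\notin e$.
Hence $q$ is on the left chain. The path $\pi(s)$ contains all of $xq$, because
it can neither bend nor end earlier.

The path $\gamma$ runs from $e$ to $l$, so it separates $x$ from the left
chain. It therefore meets $xq$ at a point $z$, which is neither $s$ nor a
vertex. Both $\gamma$ and $\pi(s)$ contain a shortest path of $\Poly'$ between
$z$ and $s$. So going straight from $x$ to $z$, and then back along $\gamma$, is
a shortest path from $x$ to $s$. But this path bends at $z$, as the line of
$\gamma$ misses $\hat x$. This is a contradiction.

(ii) If $s$ lies in both sets, then the type of $u$ is proper and
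$\theta(s)\in K_u$. The straight path from $x$ through $\theta(s)$, followed
until it first reaches $e$, then meets the edges of $u$ in reverse order. So
$u$ is determined by $s$ and its type.
\end{proof}

The \emph{record} of a word $u\in T_e$ of length at least two consists of $h_u$,
$S_u$, $A(ul)$ and $A(ur)$. By Lemma~\ref{lem:theta} it has constant size.

\begin{lemma}\label{lem:record}
After $O(n^2\lambda_4(n)\log^2n)$ preprocessing time for $e$, the records of any
given word of $T_e$ and of all its prefixes can be computed in $O(n\log n)$
time.
\end{lemma}
\begin{proof}
We apply (T2) once for each proper type. The map divides $e$ into $O(n^2)$
pieces. On a piece, $\theta$ is linear fractional if the paths come straight
from $x$, and constant otherwise. We store the pieces in a balanced tree, and
keep at each node the smallest interval containing the values of $\theta$ below
it. To find a set of the form in Lemma~\ref{lem:theta}, we descend only into
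nodes that meet both the set and its complement. There are at most two such
nodes per level, so this takes $O(\log n)$ time.

Extending $u$ by one edge intersects $H_u$ with one half-plane. We maintain this
convex polygon in a balanced tree in $O(\log n)$ time per step. Binary searches
give its projection $S_u$ and its intersection with the line dual to $\hat x$.
The latter yields $K_u$, or the common exit edge if $K_u$ is empty.
\end{proof}

\section{Computing the Sequence Trees}\label{sec:alg}

We begin with a test for a single word. We then use it to build one tree, at a
cost that depends on the number of words left to decide. Finally we show how to
make that number small.

\subsection{Testing one word}

\begin{lemma}\label{lem:test}
Let $w$ be a word of length $O(n)$ from $e$ to $e'$, let $I\subseteq e$ be an
interval or a point, and let $C$ be a set of $O(n)$ words of $T_e$ ending at
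$e'\neq e$, given with their records. In $O(\lambda_4(n)\log n)$ time we can
find a pair $(s,t)\in I\times e'$ such that the $w$-geodesic from $s$ to $t$
exists and
\begin{equation}\label{eq:test}
h_w(s,t)\le h_v(s,t)\qquad\text{for all $v\in C$ with $s\in S_v$},
\end{equation}
or report that there is none. The same holds with strict inequality
in~\eqref{eq:test}.
\end{lemma}
\begin{proof}
Each function $h_v^2$ is $s^2+t^2$ plus a linear combination of $st,s,t$ and
$1$. So $h_v^2-h_w^2$ is affine in each variable separately. The same is true of
the determinants expressing~\eqref{eq:line}. Including the requirement
$t\in e'$, we thus have $O(n)$ conditions of the form
\[ a(s)\,t+b(s)\ge0\qquad\text{or}\qquad a(s)\,t+b(s)>0, \]
with $a$ and $b$ affine, each imposed for $s$ in some interval.

Where $a(s)=0$, a condition only forbids certain values of $s$. Elsewhere it
bounds $t$ from one side by $-b(s)/a(s)$. After splitting at the zero of $a$, we
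have $O(n)$ continuous functions, any two of which coincide or meet at most
twice. By (T3) we compute four envelopes: those of the strict and of the weak
upper bounds, and those of the strict and of the weak lower bounds. We merge
their breakpoints with the endpoints of $I$ and of the forbidden sets. At each
of the resulting $O(\lambda_4(n))$ points, and on each open interval between
them, a problem of constant size remains.
\end{proof}

If $w$ is realized from a point of $I$, then Lemma~\ref{lem:hinge} guarantees
that a pair satisfying~\eqref{eq:test} exists, whatever $C$ is. The converse
can fail when $C$ is incomplete, but then the pair leads us to a missing word.

\subsection{An $\tilde O(n^5)$-time algorithm}\label{sec:one}

We build $T_e$ in a setting that allows prior information. We are given a
subtree of $T_e$ of \emph{known} words, which includes all words of length at
most two. We are also given a fixed \emph{filter}, which examines a child of a
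known word in constant time and may reject it. The filter never rejects a word
of $\Lang$. A child of a word of $T_e$ is \emph{fresh} if it is not initially
known and the filter does not reject it. Let $\varphi_e$ be the number of fresh
words.

The algorithm maintains a partition of $e$ into \emph{slabs}, each an open
interval or a single point. Initially $e$ is the only slab. A word is
\emph{admissible} for a slab $I$ if $A(w')$ meets $I$ for each of its prefixes
$w'$ of length at least two, itself included. By Lemma~\ref{lem:split}(i), every
word realized from a point of $I$ is admissible for $I$. Let $T[I]$ be the tree
of the currently known words that are admissible for $I$.

A known word $u$ of length at least two is \emph{flagged} as soon as both of its
children are known, or a test of one of its children begins. At that moment we
put a \emph{mark} at each of the at most four boundary points of $A(ul)$ and
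$A(ur)$ in $e$. Marks are counted with multiplicity. A slab is \emph{light} if
it is a point or contains at most $n$ marks.

\begin{lemma}\label{lem:light}
If $I$ is light, then there are at most $5n$ flagged words $u$ for which both
$A(ul)$ and $A(ur)$ meet $I$. Consequently, $T[I]$ has $O(n)$ leaves, $O(n^2)$
nodes, and $O(n)$ words ending at any given edge.
\end{lemma}
\begin{proof}
Suppose that both sets meet $I$. If $I$ is a point or contains no mark of $u$,
then both sets contain $I$. By Lemma~\ref{lem:split}(ii), this happens for at
most $4n$ words. At most $n$ further words have a mark in an open light slab.

Every branching node of $T[I]$ other than the root is a word of this kind.
This bounds the number of leaves, and the depth is less than $n$. Finally, words
ending at the same edge form an antichain, because no word of $\Lang$ repeats
an edge.
\end{proof}

We first compute the records of the known words and flag the branching nodes.
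Then we process the slabs one at a time. Whenever the current slab $I$ is not
light, either at the start or after a new flag, we abandon it. We split it at
its median mark into two open intervals and a point, all to be processed later.
Known words and marks are kept.

For a light slab $I$, we build $T[I]$ from the top down. For each edge $e'$ we
keep the list $C(e')$ of the words of $T[I]$ ending at $e'$. We then perform a
depth-first search from the root. Let $w$ be an admissible child of a visited
word. If $w$ is known, we visit it. If the filter rejects it, we skip it.
Otherwise we \emph{test} it as follows. Let $e'$ be its last edge; we have
$e'\ne e$, since its parent has proper type.
\begin{enumerate}
\item Apply Lemma~\ref{lem:test} to $w$, $I$ and $C(e')$. If no pair exists, then
$w$ \emph{fails} in $I$, and we skip it.
\item Otherwise, compute a shortest path for the returned pair $(s,t)$ by (T1).
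If $d(s,t)=h_w(s,t)$, let $v:=w$. If not, let $v$ be the word of the computed
path. Make $v$ and its prefixes known, and update the records, lists and flags.
\item If $w$ is now known, visit it. Otherwise return to Step~1.
\end{enumerate}
The path in Step~2 has a well-defined word from $e$ to $e'$: by (F1) it contains
no vertex, and so it cannot run along an edge.

\begin{lemma}\label{lem:one}
The algorithm computes $T_e$ in
$O\bigl((n^2\log n+\varphi_e)\,\lambda_4(n)\log n\bigr)$ time.
\end{lemma}
\begin{proof}
\emph{Correctness.} Only realized words become known. Suppose that the search
of $I$ is completed, and let $w$ be realized from a point of $I$. By induction
on the length, its parent is visited. The word $w$ is admissible and is not
rejected, and by Lemma~\ref{lem:hinge} it cannot fail. So $w$ is visited, and
hence known. At the end the completed slabs cover $e$, so all of $T_e$ is known.

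\emph{Executions of Step~2.} The word $v$ is realized from $s\in I$. Thus it is
admissible and $s\in S_v$. If $v=w$, it was not known. Otherwise
$h_v(s,t)=d(s,t)<h_w(s,t)$, so \eqref{eq:test} shows that $v\notin C(e')$, and
again $v$ was not known. Each execution therefore makes a new fresh word known,
and there are at most $\varphi_e$ of them over all slabs. Step~1 is only run in
a light slab. By Lemmas~\ref{lem:record}--\ref{lem:light}, an execution of
Step~2 and the Step~1 before it take $O(\lambda_4(n)\log n)$ time.

\emph{Other work in a slab.} Consider the tree of the words visited or failed in
$I$, at the moment of the last failure. The failed words are leaves of this
tree. If a node other than the root has two children in it, then both are
admissible, and each is known or has been tested. So the node is flagged and is
counted in Lemma~\ref{lem:light}. Hence there are $O(n)$ failures, which cost
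$O(n\lambda_4(n)\log n)$ in total. Building and searching $T[I]$ takes $O(n^2)$
further time.

\emph{Number of slabs.} A flagged word is a branching node of $T_e$ or the
parent of a fresh word. By Lemma~\ref{lem:leaves}, there are $O(n^2+\varphi_e)$
marks in total. We keep them in a balanced search tree. Consider the sum of
$\max\{0,k_I-n/2\}$ over all open slabs $I$, where $k_I$ is the number of marks
in $I$. A new mark increases it by at most one. Splitting a slab with $k>n$
marks replaces the term $k-n/2$ by at most $k-n$. Thus $O(n+\varphi_e/n)$ slabs
are ever created.

Together these costs are $O((n^2+\varphi_e)\lambda_4(n)\log n)$. It remains to add
the preprocessing of Lemma~\ref{lem:record}, and $O(n\log n)$ time for each of
the $O(n^2)$ leaves of the initially known tree.
\end{proof}

Without prior information, Lemma~\ref{lem:leaves} gives $\varphi_e=O(n^3)$. This
already improves the previous bound.

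\begin{theorem}\label{thm:det}
One sequence tree can be computed deterministically in
$O(n^3\lambda_4(n)\log n)$ time, and all of them in $O(n^4\lambda_4(n)\log n)$
time.
\end{theorem}

\subsection{Saving a linear factor}\label{sec:random}

We now process the edges in uniformly random order. An edge is \emph{finished}
once its tree has been computed. Information passes between the trees in two
ways.

First, we keep the set of known words closed under taking suffixes. Initially
it consists of all words of length at most two. As in the online construction
of a suffix trie~\cite{Uk95}, each known word of length at least two has a link
to the word obtained by deleting its first letter. To insert a child $ub$ of a
known word $u$, we follow the links from $u$, adding the child $b$ at each node
until we find it already present. This takes constant time per new node, and so
$O(n^4)$ time overall. No proper suffix of $ub$ starts with the current edge, so
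the current computation is unaffected. The records in a tree are computed only
when its turn comes.

Second, the finished trees provide a filter. For a known word $u$ of the
current tree, let $u^*$ be its longest suffix that starts with a finished edge,
if there is one. We reject a child $ub$ if $u^*$ exists and $u^*b\notin\Lang$.
This is sound because $\Lang$ is closed under suffixes. Given a pointer to
$u^*$, the check takes constant time, since the tree containing $u^*$ is
complete. The pointer for a known child $ub$ is also found in constant time. It
leads to $u^*b$ if $u^*$ exists, and otherwise to $b$ if $b$ is finished.

\begin{lemma}\label{lem:fresh}
The expected value of $\sum_e\varphi_e$ is $O(n^3\log n)$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of words of $\Lang$ that are not proper suffixes of other
words of $\Lang$. They are the reversals of the leaves of the sequence trees, so
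$|Z|=O(n^3)$ by Lemma~\ref{lem:leaves}. Every word of $\Lang$ is a suffix of
some word of $Z$. Fix $z=z_1\cdots z_k\in Z$. Its letters are distinct, and so
they are processed in uniformly random relative order.

Suppose that the suffix $z_i\cdots z_k$ is fresh when $z_i$ is processed. Then
none of $z_1,\dots,z_{i-1}$ is finished, for otherwise this suffix would already
be known. This has probability $1/i$. Summing over $i$ and $z$ bounds the
expected number of fresh words in $\Lang$ by $O(n^3\log n)$.

A fresh word outside $\Lang$ has length at least three. It has the form
$z_i\cdots z_kb$, where $z\in Z$ and $zb$ is one of the two children of $z$. Fix
$z$ and $b$. By suffix closure, the indices $i$ with
$z_i\cdots z_kb\notin\Lang$ form an initial range $1,\dots,j$, and $j$ does not
depend on the random order. If one of $z_{i+1},\dots,z_j$ is finished when $z_i$
is processed, then $(z_i\cdots z_k)^*$ starts at one of these positions, and the
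filter rejects $z_i\cdots z_kb$. So this word is fresh with probability at most
$1/(j-i+1)$. Summing over $i$, $b$ and $z$ again gives $O(n^3\log n)$.
\end{proof}

Adding the bounds of Lemma~\ref{lem:one} over all edges and applying
Lemma~\ref{lem:fresh}, we obtain our main result.

\begin{theorem}\label{thm:main}
The sequence trees of a convex polytope with $n$ edges, which contain exactly
its shortest-path edge sequences, can be computed in
\[ O(n^3\lambda_4(n)\log^2n)=O(n^4\,2^{\alpha(n)}\log^2n) \]
expected time. The output is always correct.
\end{theorem}

By Mount's lower bound~\cite{Mo90}, these trees can have $\Omega(n^4)$ nodes.

\section{Extensions to Other Inputs and Outputs}\label{sec:ext}

So far a path has been allowed to end on the first and last edges of its
sequence. Under another common convention, only the edges crossed by the
interior of a shortest path are listed. Let $\Lang^\circ\subseteq\Lang$ be the
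resulting set. The two sets may differ in degenerate positions.

\begin{theorem}\label{thm:open}
The set $\Lang^\circ$ can be computed within the time bound of
Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
We claim that a word $w$ of length at least two is in $\Lang^\circ$ if and only if
some $w$-geodesic is the unique shortest path between its endpoints. If a
shortest path extends beyond its endpoints as a shortest path, then it is
unique, since substituting another one would create a bend. Conversely, extend
a unique shortest path straight by $\delta$ at both ends. As $\delta\to0$, the
shortest paths between the new endpoints converge to the original path, by
compactness. For small $\delta$ they lie in a flat neighborhood of it, and so
they coincide with the extension.

After computing $\Lang$, we run the algorithm a second time with all of $\Lang$
known. Words shown to be in $\Lang^\circ$ are called \emph{confirmed}; initially
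these are the words of length at most two. The search now visits only confirmed
words and skips words outside $\Lang$. The suffix closure and the filter of
Section~\ref{sec:random} refer to confirmed words. To test $w$ in a slab $I$, we
apply the strict version of Lemma~\ref{lem:test} once, to $C(e')\setminus\{w\}$,
and confirm $w$ if a pair is found.

The list $C(e')$ contains the word of every shortest path from $I$ to $e'$. So
if a pair is found, the $w$-geodesic is the unique shortest path for that pair.
Conversely, if a $w$-geodesic from a point of $I$ is a unique shortest path,
then its endpoints pass the strict test, by the equality case of
Lemma~\ref{lem:hinge}. Lemmas~\ref{lem:light} and~\ref{lem:one} thus apply as
before, with ``fresh'' defined relative to $\Lang^\circ$. So does
Lemma~\ref{lem:fresh}, because $\Lang^\circ$ is closed under subwords and
reversal, and its trees are rooted subtrees of the $T_e$ and have no more
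leaves.
\end{proof}

If the given polytope has non-triangular faces, then its edge sequences are
obtained from those of the triangulated surface by deleting the diagonals. We
traverse $T_e$ for each original edge $e$, and keep a pointer into the output
tree that advances only at original edges. This takes $O(\log n)$ time per
node, so Theorems~\ref{thm:det}--\ref{thm:open} hold for every convex polytope.

Finally, a sequence is \emph{maximal} if it is not a proper subword of another
one. The maximal sequences are the leaves whose reversals are also leaves.
There are $O(n^3)$ leaves, and each can be checked and written out in
$O(n\log n)$ time. Any other sequence can be read off its tree in time
proportional to its length.

\begin{corollary}
All maximal shortest-path edge sequences can be written out in
$O(n^4\,2^{\alpha(n)}\log^2n)$ expected time. All shortest-path edge sequences can
be written out in $O(n^4\,2^{\alpha(n)}\log^2n+N)$ expected time, where $N$ is
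their total length. The latter bound is $O(n^5)$, which is optimal in the worst
case~\cite{Mo90,Wa25}.
\end{corollary}

\section{Concluding Remarks}\label{sec:conc}

We have shown that the shortest-path edge sequences of a convex polytope can be
computed in time close to their worst-case number. Three questions remain.
(1) Can this be done deterministically? Randomization enters only through
Lemma~\ref{lem:fresh}, so it would suffice to find a good order of the edges.
(2) Is there an algorithm whose running time is near-linear in the number of
sequences of the given polytope? Our preprocessing computes $\Theta(n^2)$
shortest path maps however small the output is.
(3) Does a comparable bound hold on nonconvex surfaces? There
Lemma~\ref{lem:hinge} fails, and paths through vertices become competitors as
well.

\end{document}
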